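# Travel Light!

Claude

*Autonomous unpublished manuscript*

## Exact Repair of Protocols with Near-Linear Annotations

**Abstract.** A global protocol may fail to compile because its participants learn too little about one another's choices. Inserting messages repairs it, but can remove executions. Annotating the existing interactions has no such effect, and Zielonka's theorem provides suitable annotations for every finite-state protocol in which independent actions commute. For $n$ processes and $N$ protocol states, the best known construction, from 2010, uses $4^{n^4}N^{n^2}$ states per process.

We show that the quadratic exponent is unnecessary. Every such protocol can be tracked deterministically with $O(n\log^2(nt)\log(ntN))$ bits per process after $t$ steps, which is optimal up to a factor polylogarithmic in $nt$. For loop-free protocols this gives Zielonka automata with $2^{O(n\log^3(nN))}$ local states. For arbitrary protocols and strictly finite memory, we lower the exponent of $N$ from $n^2$ to $O(n^{3/2})$, and to $2$ if guessing is allowed.

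## 1 Introduction

A choreography describes a protocol globally, and a compiler turns it into one program per participant. Compilation fails when a participant depends on a choice that it is never told about. *Amendment* repairs this by inserting messages that announce choices [12, 19]. While formalising amendment in Coq, Cruz-Filipe and Montesi [13] found that its published correctness statement is false. The new messages create causal dependencies, so a repaired choreography can lose executions. They recover a correspondence that holds up to permuting actions.

**Repair by annotation.** An exact correspondence is possible if no interaction is added and the missing knowledge travels on those already present. The difficulty is deciding what must travel. Consider the following informal protocol.

```
each shop, independently, records a sale with its till;
auditor A visits some of the shops;
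auditor B visits some of the tills;
A and B meet, and act on the total of the sales they have heard of
```

The auditors cannot just exchange subtotals, because some sales reached both of them and neither knows which. Here a vector with one entry per shop is enough. A general protocol need not decompose into contributions of individual processes, so this remedy does not apply directly.

**The problem.** Zielonka's theorem [25] shows that finite annotations always suffice. Their size has been studied for decades [11, 15, 23]. The best general bound is due to Genest, Gimbert, Muscholl and Walukiewicz [14]. It amounts to $n^2$ protocol states and $O(n^4)$ further bits at each process. Their lower bound, for locally rejecting automata, is $\Omega(n)$ bits. Can every protocol be tracked at roughly the cost of one vector, as in the example?

**Contribution.** We give three constructions, for arbitrary communication architectures.

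1. With event counters, as in vector clocks, the answer is yes. After $t$ steps a process stores only $O(n\log^2(nt))$ protocol states and counters (Theorem 10). This is optimal up to a polylogarithmic factor (Proposition 16). For loop-free protocols of polynomial size, the finite-state bound drops from $2^{O(n^4)}$ to $2^{O(n\log^3 n)}$.
2. With strictly finite memory, $f(n)\,N^{O(n^{3/2})}$ local states suffice for every protocol (Theorem 14). To our knowledge, this is the first general deterministic construction with a subquadratic exponent. The function $f$ is computable, but we give no good bound on it.
3. With guessing, $2^{O(n^4)}N^2$ local states suffice (Theorem 17).

All three arrange the events in one linear order on which every process agrees. Two histories can then be merged if their holders have saved a state at one common position between their respective private parts. Most of the work lies in choosing a few positions to save without knowing the other history.

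**Structure of the paper.** Section 2 fixes the model. Section 3 introduces the order and the merge. Section 4 builds the deterministic implementations, and Section 5 draws consequences. Sections 6 and 7 cover related work and open questions.

## 2 Background

### 2.1 Protocols

Let $P=\{1,\dots,n\}$, with $n\ge3$, be the set of processes. Each action $a$ in a finite alphabet has a nonempty *domain* $\mathrm{dom}(a)\subseteq P$. For example, a communication involves two processes and evaluating a conditional involves one. Actions with disjoint domains are *independent*.

A *protocol* is a complete deterministic automaton $(Q,s_0,\delta,F)$ with $N$ states such that $\delta(s,ab)=\delta(s,ba)$ for independent $a,b$. The minimal automaton of any regular language closed under swapping adjacent independent actions has this property.

The positions of a word $\sigma$ are its *events*. The *causal order* is generated by putting each event before every later event that shares a process with it. An *ideal* is a downward closed set of events. All linearisations of an ideal $V$ lead from $s_0$ to the same state, written $\delta(V)$. For $X\subseteq P$, the *view* $\partial_XV$ is the ideal generated by the events of $V$ that involve a process of $X$.

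### 2.2 Networks

A *network*, or deterministic asynchronous automaton, gives each process a set of local states and an initial state. Each action has a transition function that reads and rewrites the local states of its domain. To accept a language, a network is also given a set of accepting global states.

A network is a *tracker* for a protocol if, for every $X\subseteq P$, the local states of $X$ after any word $\sigma$ determine $\delta(\partial_X\sigma)$. Taking $X=P$ shows that a tracker can accept the language of the protocol.

**Theorem 1** ([11, 14, 23, 25]). *Every protocol has a tracker with finitely many states. Its language is accepted by a network with at most $4^{n^4}N^{n^2}$ states per process.*

The first statement is the form in which the classical constructions prove Zielonka's theorem. We apply Theorem 1 only to auxiliary automata that depend on $n$ alone. We also need the following standard fact [11, 14].

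**Lemma 2** (Diamond). *For each $X\subseteq P$ there is a function $D_X:Q^3\to Q$ such that*
$$\delta(s,\rho\tau)=D_X\big(s,\delta(s,\rho),\delta(s,\tau)\big)$$
*whenever $\rho$ involves only processes in $X$ and $\tau$ only processes outside $X$.*

*Proof.* Let $\rho',\tau'$ be another such pair, with $\delta(s,\rho')=\delta(s,\rho)$ and $\delta(s,\tau')=\delta(s,\tau)$. Then
$$\delta(s,\rho\tau)=\delta(s,\rho'\tau)=\delta(s,\tau\rho')=\delta(s,\tau'\rho')=\delta(s,\rho'\tau').\qquad∎$$

## 3 Layouts

### 3.1 Definition

The *wire* $p_i$ is the stretch of process $p$ after its $i$-th event, where $i\ge0$. An event has one *input* wire and one *output* wire for each of its processes. The wires of an ideal $V$ are the initial wires $p_0$ and the outputs of its events. Such a wire is *closed* in $V$ if it is an input of an event of $V$, and *open* otherwise. Each process has exactly one open wire.

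The *layout* $\lambda(V)$ is a string that lists the wires of $V$. Start from $1_0\,2_0\cdots n_0$. For each event in turn, insert its outputs, in increasing order of process, immediately after its **rightmost** input. That input is the *parent* of the outputs. The first output is *labelled* with the action of the event.

For example, with three processes, actions on $\{1,2\}$, $\{1,3\}$ and $\{2\}$ produce
$$1_0\;2_0\;1_1\;2_1\;\mathbf{2_2}\;3_0\;\mathbf{1_2}\;\mathbf{3_1},$$
where open wires are bold. Cutting a layout after each open wire divides it into $n$ nonempty *segments*. A *factor* of a string is a contiguous substring.

**Lemma 3.**

1. *The layout does not depend on the linearisation of $V$ used to build it. It lists the parent forest in preorder and ends with an open wire.*
2. *The outputs of an event lie to the right of all its inputs. Hence the wires of each process appear in order, and the labels spell a linearisation of $V$.*
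3. *If $W\subseteq V$ are ideals, then $\lambda(V)$ arises from $\lambda(W)$ by inserting, after each open wire of $W$, its proper descendants. In particular, each segment of $W$ is a factor of a segment of $V$.*

*Proof.* An insertion preserves the relative order of existing wires. Adjacent independent events have disjoint inputs, so their insertions commute. Children are inserted immediately after an open wire, which is a leaf, and this preserves preorder. If the last wire is closed by an event, it is the rightmost input, so an open output becomes last. The remaining claims follow directly from the insertion rule. ∎

The *value* $\mathrm{val}_V(\omega)$ of a wire is the state reached from $s_0$ by reading the labels of $\lambda(V)$ up to and including $\omega$. The last wire has value $\delta(V)$.

### 3.2 Merging

Let $V,V'$ be ideals of the same word and let $W=V\cap V'$. Call a process, and its wires, *blue* if it has an event in $V'\setminus W$, and *red* otherwise. Blue processes have no event in $V\setminus W$, and red processes have none in $V'\setminus W$. We use only this symmetric property of the colours.

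Let $w_1,\dots,w_n$ be the segments of $W$, ending in the open wires $\omega_1,\dots,\omega_n$. By Lemma 3,
$$\lambda(V\cup V')=w_1x_1\,w_2x_2\cdots w_nx_n, \tag{1}$$
where $x_i$ lists the proper descendants of $\omega_i$. These come from $V\setminus W$ if $\omega_i$ is red, and from $V'\setminus W$ if it is blue. Thus $\lambda(V)$ is (1) without the blue $x_i$, and $\lambda(V')$ is (1) without the red $x_i$. The blue $\omega_i$ are open in $V$ and the red ones are open in $V'$.

Call $w_i$ a *junction* if $i\ge2$ and $\omega_{i-1},\omega_i$ have different colours. When discussing a junction we assume, by symmetry, that $\omega_{i-1}$ is red and $\omega_i$ is blue. Then $w_i$ is a **suffix of a segment of $V$** and a **prefix of a segment of $V'$**.

**Definition 4.** A *marking* selects a set of wires in each ideal, subject to three conditions.

- **(M0)** Open wires are marked.
- **(M1)** If $W\subseteq V$, every wire of $W$ that is marked in $V$ is marked in $W$.
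- **(M2)** Every junction of two ideals contains a wire marked in both.

Each process will store the values of the marked wires of its view.

**Lemma 5** (Merge). *The marked values of $V\cup V'$ are obtained from those of $V$ and $V'$ by copying and applying functions $D_X$. The sequence of operations depends only on the layouts and their open and marked wires.*

*Proof.* Choose a commonly marked wire in each junction, and cut (1) after each chosen wire. We compute $\mathrm{val}_{V\cup V'}$, from left to right, at all chosen wires and all wires marked in $V\cup V'$.

Within each piece, all the $x_i$ have one colour, so the piece is a factor of $\lambda(V)$ or of $\lambda(V')$. By (M1), the wires that we need in it are marked in that ideal. The first piece is a prefix of the corresponding layout, and its values are copied.

Consider a later piece, following the chosen wire $c$. Say that it is a factor of $\lambda(V')$, and let $\omega$ be a needed wire in it. Let $\rho$ be the word of labels of $V\setminus W$ up to $c$, and let $\tau$ be the word of labels after $c$ up to $\omega$. Put $s=\mathrm{val}_{V'}(c)$. Since $V'$ is an ideal, the events of $\rho$ can be moved after those of $V'$. Hence
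$$\mathrm{val}_{V\cup V'}(c)=\delta(s,\rho),\qquad \mathrm{val}_{V'}(\omega)=\delta(s,\tau),\qquad \mathrm{val}_{V\cup V'}(\omega)=\delta(s,\rho\tau).$$

Let $X$ consist of the processes whose open wire in $V'$ is strictly left of $c$. The outputs of an event of $\rho$ lie left of $c$, and they follow the $V'$-open wires of their processes. So $\rho$ involves only $X$. The outputs of an event of $\tau$ are wires of $V'$ to the right of $c$, so $\tau$ avoids $X$. Lemma 2 gives the required value. ∎

**Lemma 6** (Step). *Let $e$ be an event with action $a$, and let $V$ be the union of the views of its processes just before $e$. Each marked value of $V\cup\{e\}$ is either the marked value of the same wire in $V$, or $\delta(\delta(V),a)$.*

*Proof.* Every event of $V$ lies causally below, or equals, an event that outputs an input of $e$. By Lemma 3, all labels of $V$ therefore lie at or before the rightmost input of $e$. Values up to that input are unchanged and are available by (M1). All later values equal $\delta(\delta(V),a)$. The state $\delta(V)$ is available by (M0). ∎

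### 3.3 Thinning

To achieve (M2), the holders of strings $xw$ and $wy$ must mark a common symbol of $w$, although neither knows how long $w$ is. We use a one-sided form of locally consistent parsing [10, 17, 22].

Give each symbol a natural number as its *name*. A *round* has a bit position and a value $\varepsilon\in\{0,1\}$. It simultaneously deletes the last symbol of the string and every symbol whose name has $\varepsilon$ in that position while the name of its successor has $1-\varepsilon$. *Phase* $k$ consists of the $2k$ rounds for the $k$ lowest bit positions, in a fixed order. Apply phases $1,2,\dots$ to a string $z$, and write $z^j$ for what remains after $j$ rounds.

For $\Lambda\le\infty$, the *$\Lambda$-rim* of $z$ consists of the first symbol and the last two symbols of each $z^j$ with $j\le\Lambda$, as far as they exist.

**Lemma 7.** *Let $u$ be a factor of $z$.*

1. *The string $u^j$ is a factor of $z^j$. If $u$ is a prefix, so is $u^j$. If $u$ is a suffix, $u^j$ consists of exactly the symbols of $z^j$ that lie in $u$.*
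2. *A symbol of $u$ that is in $z^j$ but not in $u^j$ is the last symbol of some $u^i$ with $i<j$.*
3. *Every symbol of $u$ in the $\Lambda$-rim of $z$ is in the $\Lambda$-rim of $u$.*
4. *If $z^{j+1}$ is empty, then $z^j$ has at most two symbols.*
5. *If $w^j$ has one or two symbols, with $j\le\Lambda$, then its first symbol is in the $\Lambda$-rims of both $xw$ and $wy$.*
6. *Suppose that names are below $2^b$, and that symbols at distance less than $M$ have distinct names. After $b+\lceil\log_2M\rceil$ phases, the survivors are at distance at least $M$ in $z$.*

*Proof.* For (1) and (2), use induction on $j$. Every symbol of $u^j$ except its last has the same successor in $z^j$, and so has the same fate in the next round. In the suffix case, the last symbols also coincide. Claim (3) follows from (1) and (2), and (5) follows from (1).

The bit test never deletes two adjacent symbols, which gives (4).

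For (6), consider a phase $k\ge b$. Two symbols with different names that are adjacent at its start cannot both survive it. Otherwise they would remain adjacent throughout, and some round would delete the left one. So each such phase raises a lower bound $d$ on the distance between survivors to $\min(2d,M)$. ∎

The *profile* of $z$ records the first and last two names of every nonempty $z^j$, together with the left-to-right order of all these symbols.

**Lemma 8** (Gluing). *Suppose that all names in $z=xwy$ are distinct. The profiles of $u=xw$ and $v=wy$ determine the profile of $z$. If $w$ is nonempty, they also determine the first symbol $c$ of its last nonempty level.*

*Proof.* Let $J$ be the last level with $w^J$ nonempty, or $-1$ if $w$ is empty. By Lemma 7, $J$ is the largest $j$ for which the first symbol of $v^j$ is among the last two of $u^j$, with $J=-1$ if there is none. This determines $J$ and $c$.

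Let $x_j$ be the part of $u^j$ in $x$, so that $u^j=x_jw^j$. For $j\le J+1$ we have $z^j=x_jv^j$. Indeed, while $w^j$ is nonempty, each symbol of $x_j$ has the same successor in both strings. For $j\le J$, the first symbol of $z^j$ is therefore that of $u^j$. Its last two are those of $v^j$, unless $v^j$ is a single symbol, in which case $z^j=u^j$.

For $j>J$, write $z^j=u^jg_jv^j$, where $g_{J+1}$ is empty. The string $g_{j+1}$ consists of the survivors among $g_j$ and the last symbol of $u^j$. Their fate depends only on their names and on the first symbol of $v^j$, if there is one. So all $g_j$, and the ends of all $z^j$, are determined.

Finally, by Lemma 7(3), the rim symbols of $z$ up to $c$ are in the rim of $u$, and those from $c$ on are in the rim of $v$. This determines their order. If $w$ is empty, the order is immediate. ∎

## 4 Small Trackers

### 4.1 With counters

Name the wire $p_i$ by the number $ni+p-1$, and mark the $\infty$-rim of each segment. Condition (M0) is immediate. Condition (M1) follows from Lemmas 3(3) and 7(3), and (M2) from Lemma 7(4, 5). The *shape* of an ideal is the list of the profiles of its segments.

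**Lemma 9.** *The shapes of $V$ and $V'$ determine the shape of $V\cup V'$ and a sequence of operations for Lemma 5.*

*Proof.* The open wires carry the event counts, so the colours are known. Cut $\lambda(V)$ after each blue open wire into $A_0,A_1,\dots$. Cut $\lambda(V')$ after each red open wire into $B_0,B_1,\dots$.

The segment $w_i$ lies in $A_a$ and $B_b$, where $a$ and $b$ count the blue and red wires among $\omega_1,\dots,\omega_{i-1}$. These pairs, followed by the pair of totals, form a monotone lattice path with known endpoints. Its corners correspond to the junctions.

The strings $A_a$ and $B_b$ share a wire only if $(a,b)$ is on the path. By (M2), they share a marked wire if $(a,b)$ is a corner. Comparing names thus yields a set of points of the path that includes every corner, and this determines the path.

Each maximal red run of the $\omega_i$ lies in one $A_a$, and each maximal blue run in one $B_b$. By (1), $\lambda(V\cup V')$ results from gluing these strings, in order, along the junctions. Each gluing joins the last segment built so far to the first segment of the next string. Lemma 8 gives the resulting profile and a commonly marked wire, with its position among the other marked wires. The sets $X$ in Lemma 5 can be read from the order of the open wires. ∎

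**Theorem 10.** *Every protocol has a tracker with the following property. As long as no process has taken more than $t\ge1$ steps, each local state consists of $O(n\log^2(nt))$ protocol states and counters, and occupies*
$$O\big(n\log^2(nt)\log(ntN)\big)\ \text{bits}.$$

*Proof.* Each process stores the shape and marked values of its view. At an action, the participants merge their views one at a time, using Lemmas 5 and 9.

They then add the new event. Closing its inputs and inserting its outputs only concatenates old segments and single wires. So Lemma 8, with $w$ empty, gives the new shape, and Lemma 6 gives the values. Any set $X$ of processes obtains $\delta(\partial_X\sigma)$ by merging in the same way.

Names are distinct and smaller than $n(t+1)$. By Lemma 7(6), every segment vanishes within $O(\log^2(nt))$ rounds. There are $n$ segments, and each contributes at most three wires per round. ∎

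The tracker does not need to know $t$. Its steps take polynomial time, since $D_X$ can be evaluated by two reachability searches in the protocol.

**Corollary 11.** *If all accepted words have length at most $T\ge1$, the language is accepted by a network with $2^{O(n\log^2(nT)\log(nTN))}$ local states. For a loop-free protocol, meaning one with a finite language, $2^{O(n\log^3(nN))}$ local states suffice.*

*Proof.* If a participant in an action has failed or would exceed $T$ steps, all participants enter a failure state. Accept when nobody has failed and the tracked state is in $F$. For a finite language we may take $T=N$. ∎

### 4.2 With finite memory

In long runs, rims grow without bound. We now define a marking of size $O(n^{3/2})$ for runs of any length. A junction with few processes is easy to locate. A junction with many is either handled by a bounded rim, or lies where the knowledge of many processes ends. There are few places of the latter kind.

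**Borders.** Fix a real number $m\ge1$. For a wire $c$, let $A_c(\omega)$ be empty if $\omega$ is outside the subtree of $c$. Inside that subtree, let $A_c(\omega)$ consist of the process of $\omega$ and the members of $A_c(\omega')$ for every input $\omega'$ of the event that outputs $\omega$. By Lemma 3(2), every member of $A_c(\omega)$ has a wire between $c$ and $\omega$, inclusive.

Divide the forest into connected *cells*, from the top down. Each initial wire starts a cell. If the parent of $\omega$ is in the cell rooted at $c$, then $\omega$ joins that cell when $|A_c(\omega)|\le m$, and otherwise starts a new one. The *tag* of $\omega$ is $(c,A_c(\omega))$, where $c$ is the root of its cell.

An *$m$-border* is a closed wire whose successor in the layout has a different tag. Tags and the successors of closed wires never change as the ideal grows. Hence neither does the border status of a closed wire.

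**Lemma 12.** *Let $M=6n^7$, and let $z$ be a factor of a layout.*

1. *If all wires of $z$ have the same tag, then $z$ involves at most $m$ processes.*
2. *If $z$ involves at most $m$ processes, then the tag changes fewer than $M$ times along $z$.*

*Proof.* The set in a tag has at most $m$ members and contains the process of the wire. This gives (1).

For (2), call a wire *fresh* if its tag differs from its parent's. We first show that a cell, rooted at $c$, contains the parents of at most $n^3$ fresh wires. Such a wire has a different set $A_c$ from its parent. The event that outputs it must strictly enlarge $A_c$ along one of its processes, since otherwise all its inputs and outputs would have the same set. The wires of a process inside a subtree are consecutive on that process, and $A_c$ is nondecreasing along them. So there are at most $n^2$ such events, each with at most $n$ outputs.

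Call a wire of $z$ an *entry* if it has no parent in $z$. An entry is the first wire of its process in $z$: for a later wire, the creating event has an input in $z$, and so its rightmost input is in $z$ too. Hence there are at most $n$ entries.

Every cell that meets $z$ and is rooted outside $z$ contains an entry. So a cell that meets $z$ but contains no entry has its root $\omega$, and the parent of $\omega$, in $z$. Let $c$ be the root of the parent's cell. Since $|A_c(\omega)|>m$, the wire $c$ is outside $z$, and its cell contains an entry. It follows that at most $n+n^4$ cells meet $z$.

Cut the forest induced on $z$ above each fresh wire. This leaves at most $n+(n+n^4)n^3\le3n^7$ connected pieces, each with a constant tag. A preorder listing changes piece only at the root of a piece or just after that root's subtree. So it changes fewer than $6n^7$ times. ∎

**The marking.** Let $m_j=(2/3)^jn$, and let $L$ be least with $m_L\le\sqrt n$. The *scales* are $m_1,\dots,m_L$. All exceed $1$.

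At scale $m$, name a border by its process and by the number, modulo $M$, of earlier $m$-borders on that process. Encode this pair as a number below $nM$. The *border string* of a segment is its subsequence of $m$-borders. Symbols at distance less than $M$ in this string have different names.

Let $\Lambda=O(\log^2n)$ be the number of rounds given by Lemma 7(6). Call the borders that survive $\Lambda$ rounds *milestones*. By Lemma 12(2):

$(*)$ The factor from one milestone to the next in a segment involves more than $m$ processes.

If a milestone is neither first nor last in its segment, its *window* is the factor from the previous milestone to the next, inclusive. Process $q$ has *passed* a wire in $V$ if the wire is closed in $\partial_qV$. A milestone with a window is *exposed* if, for more than $m/4$ processes $q$, the window contains both a wire of $q$ and a wire that $q$ has not passed.

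In each segment we mark:

- **(a)** the first and last wires;
- **(b)** every wire $\omega$ such that the suffix starting at $\omega$ involves at most $\sqrt n$ processes, none of which is the process of the predecessor of $\omega$;
- **(c)** at each scale, the $\Lambda$-rim of the border string;
- **(d)** at each scale, the exposed milestones.

**Lemma 13.** *This is a marking, and it selects $O(n^{3/2})$ wires of every ideal.*

*Proof.* **Size.** Rules (a) and (c) select $O(n\log^3n)$ wires. Within a segment, the suffixes in (b) involve different numbers of processes, so (b) selects at most $n^{3/2}$ wires in total.

By Lemma 3(3), the wires that $q$ has not passed form at most $n$ intervals. So at most $2n$ adjacent pairs consist of one wire passed by $q$ and one not passed. At a given scale, each pair lies in at most two windows.

All wires in a window are closed, and $q$ has passed all its own closed wires. Thus an exposed window contains such a pair for more than $m/4$ processes. There are therefore at most $16n^2/m$ exposed milestones at scale $m$. The sum over the scales is geometric and is $O(n^{3/2})$.

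**(M0) and (M1).** Rule (a) gives (M0). For (M1), let $W\subseteq V$, and let a segment $u$ of $W$ lie in a segment $z$ of $V$. A wire of $u$ marked in $V$ by (a) or (b) is marked in $W$ by (a) or (b).

The border string of $u$ is a factor of that of $z$. The only wire of $u$ that can have become a border is its last, which is marked. Lemma 7(3) therefore handles (c).

Suppose that a wire of $u$ is exposed in $V$ and is not marked in $W$ by (a) or (c). By Lemma 7(1, 2), it is a milestone of $u$, neither first nor last, and has the same window as in $z$. A wire not passed in $V$ is not passed in $W$. So the milestone is exposed in $W$.

**(M2).** Let $w=w_i$ be a junction, lying in the segment $xw$ of $V$ and the segment $wy$ of $V'$.

Suppose first that $w$ has no $m_L$-border in $W$. By Lemma 12(1), it involves at most $\sqrt n$ processes. Its first wire is marked in $V'$ by (a), and also in $V$ if $x$ is empty. Otherwise, the last wire of $x$ is $\omega_{i-1}$ or a descendant of it. No later wire of that process belongs to $W$, so the process does not occur in $w$. Rule (b) then marks the first wire of $w$ in $V$.

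In the remaining case, take the least $j\ge1$ such that $w$ has an $m_j$-border in $W$, and put $m=m_j$. Then $w$ involves at most $m_{j-1}=3m/2$ processes, by Lemma 12(1) or because $m_0=n$.

Let $\beta$ be the border string of $w$ in $W$ at scale $m$. It is a suffix of the border string of $xw$ and a prefix of that of $wy$. If some $\beta^k$ with $k\le\Lambda$ has one or two symbols, Lemma 7(5) and rule (c) finish the proof. Otherwise, by Lemma 7(4), $\beta^\Lambda$ has at least three symbols.

Let $\mu,\mu^+$ be the first two symbols of $\beta^\Lambda$. Let $\nu^-,\nu$ be the last two milestones of $wy$ strictly before $\omega_i$. Rule (c) marks $\mu$ in $V'$. By Lemma 7(1, 2), $\nu$ is the last symbol of some $\beta^k$ with $k\le\Lambda$, so (c) marks $\nu$ in $V$.

By $(*)$, the factors $[\mu,\mu^+]$ and $[\nu^-,\nu]$ of $w$ each involve more than $m$ processes. Hence more than $m/2$ processes occur in both, and more than $m/4$ of these have the same colour.

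- *They are blue.* For each such $q$ we have $\partial_qV\subseteq W$. If $\mu$ is the first milestone of $xw$, it is marked in $V$ by (c). Otherwise the previous milestone is in $x$, by Lemma 7(1), so the window of $\mu$ contains the last wire of $x$. That wire is $\omega_{i-1}$ or a descendant of it, so none of these processes has passed it. Thus $\mu$ is exposed in $V$.
- *They are red.* For each such $q$ we have $\partial_qV'\subseteq W$. If $\nu$ is the last milestone of $wy$, it is marked in $V'$ by (c). Otherwise its window contains $\omega_i$, which none of these processes has passed. Thus $\nu$ is exposed in $V'$.

In either case, $\mu$ or $\nu$ is marked in both ideals. ∎

**Theorem 14.** *There is a computable function $f$ such that every protocol has a tracker with at most $f(n)\,N^{O(n^{3/2})}$ states per process.*

*Proof.* Each process stores the marked values of its view, in layout order, for the marking of Lemma 13. This takes $N^{O(n^{3/2})}$ states. It remains to tell the processes which operations to apply.

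For a set $X$, fix the following *recipe*. Merge the views of its members in increasing order, choosing the leftmost commonly marked wire of each junction. If an action with domain $X$ is being executed, then apply Lemma 6. A recipe is a straight-line program over list positions, of length bounded in terms of $n$. It depends only on $X$ and on the ideal $\partial_X\sigma$ with each action replaced by its domain.

For fixed $n$, everything used to determine a recipe is definable in monadic second-order logic over words of domains:

- A wire is a position paired with a process, or one of $n$ constants. Causal order and views are definable by reachability.
- A finite automaton maintains the order of the $n$ open wires. So the parent relation is definable, and with it descendants and preorder.
- Membership in $A_c(\omega)$ is a reachability property. The set of cell roots is the unique solution of its defining recursion.
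- Names use counting modulo $M$. The numbers of scales, rounds and marked wires are bounded in terms of $n$.

By Büchi's theorem, the words with a given recipe for a given $X$ form a regular language. This language is closed under swapping independent actions. Take the product of the minimal automata of these finitely many languages, and apply Theorem 1. The resulting finite tracker depends only on $n$, and the local states of $X$ in it determine the recipe. Run it alongside the lists of values. ∎

## 5 Implications for Repair

**Exact repair.** A *guarded* network may refuse an action on the basis of its participants' local states. Its set of executions is prefix-closed. It is also *forward closed*: if $\sigma a$ and $\sigma b$ are executions and $a,b$ are independent, then so is $\sigma ab$. For regular languages closed under commutation, these conditions are known to be sufficient as well [24]. Our trackers reduce the cost of that implementation.

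**Corollary 15.** *Suppose that the language $\mathcal L$ of a protocol is nonempty, prefix-closed and forward closed. Then a guarded network executes exactly $\mathcal L$, with no additional actions, within the bound of either Theorem 10 or Theorem 14.*

*Proof.* Allow $a$ after $\sigma$ exactly when $\delta(\delta(\partial_{\mathrm{dom}(a)}\sigma),a)\in F$. Let $\sigma\in\mathcal L$. Up to commutation, $\sigma=\rho\tau$, where $\rho$ linearises that view and $\tau$ is independent of $a$. If $\sigma a\in\mathcal L$, then $\rho a\tau\in\mathcal L$, so $\rho a\in\mathcal L$. Conversely, if $\rho a\in\mathcal L$, applying forward closure along $\tau$ gives $\rho\tau a\in\mathcal L$. The claim follows by induction on the length of $\sigma$. ∎

Both systems are deterministic, so the network is strongly bisimilar to the protocol restricted to its accepting states. This uses the rendezvous of Section 2.2, in which participants exchange data and decide jointly. That primitive is stronger than the one-way communication in the target calculus of [13].

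**Optimality.** A version of the introductory example shows that Theorem 10 is optimal up to a factor polylogarithmic in $nt$.

**Proposition 16.** *For $n=4k+2$ and $N\ge2$, some $N$-state protocol requires at least $N^{k/2}$ local states at some process of every tracker, already on words of length below $n$.*

*Proof.* There are two auditors $A,B$, and $k$ levels with two shop–till pairs each. A pair has actions that add any chosen element of $\mathbb Z_N$ to the protocol state. Visits by auditors leave that state unchanged.

Let every pair add an independent uniform value. For $\alpha\in\{0,1\}^k$ and $1\le h\le k$, let $\beta$ agree with $\alpha$ exactly in its first $h$ positions. At each level $i$, auditor $A$ visits shop $\alpha_i$ and auditor $B$ visits till $\beta_i$. Let $Z_1,\dots,Z_h$ be the values that both see, and let $S_A,S_B$ be their final local states.

These states determine
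$$\delta(\partial_A\sigma)+\delta(\partial_B\sigma)-\delta(\partial_{\{A,B\}}\sigma)=Z_1+\dots+Z_h.$$
They are conditionally independent given $Z_{\le h}$. In terms of mutual information,
$$\log N=I(Z_h;S_A,S_B\mid Z_{<h})\le I(Z_h;S_A\mid Z_{<h})+I(Z_h;S_B\mid Z_{<h}).$$

Suppose that each auditor has at most $r$ states. An auditor's state depends only on its own route and the values along it. For a fixed route, the chain rule bounds the sum of its terms over $h$ by $\log r$. For each $h$, the map $\alpha\mapsto\beta$ is a bijection. Averaging over $\alpha$ and $h$ gives $\log N\le(2/k)\log r$. ∎

**Guessing.** A *nondeterministic* network has transition relations and a set of initial global states. Wrong guesses may block, so it is an acceptor rather than an executable repair. Here layouts make the exponent of $N$ constant.

**Theorem 17.** *Suppose that an $N$-state nondeterministic automaton accepts a language closed under swapping independent actions. Then a nondeterministic network with $2^{O(n^4)}N^2$ local states accepts that language.*

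*Proof.* At each action, guess which participant has the rightmost input. Correct sequences of domains and guesses are recognised by a protocol with $n!+1$ states, which records the order of the open wires. By Theorem 1, checking the guesses costs a factor $2^{O(n^4)}$.

Each process $p$ also holds a pair $(s_p,t_p)$ of automaton states. It is a guess of the states before and after the labels that will be inserted at its open wire. Initially $s_1$ is initial, $t_p=s_{p+1}$ for $p<n$, and $t_n$ is final.

At an action $a$ with processes $p_1<\dots<p_d$, every participant except the rightmost must hold a pair of equal states. If the rightmost holds $(s,t)$, choose new pairs such that $s\xrightarrow{a}s_{p_1}$, $t_{p_i}=s_{p_{i+1}}$ for $i<d$, and $t_{p_d}=t$.

Let the open wires belong, from left to right, to $q_1,\dots,q_n$. By induction on the word, the reachable tuples are exactly those in which:

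- the labels of the first segment lead from an initial state to $s_{q_1}$;
- the labels of segment $i+1$ lead from $t_{q_i}$ to $s_{q_{i+1}}$;
- $t_{q_n}$ is final.

Accept when every pair consists of equal states. This is possible exactly when the automaton accepts the labels of the layout. By Lemma 3(2), that is equivalent to accepting the input word. ∎

## 6 Related Work

Repair by inserting communications is studied in [3, 12, 19]. Our starting point is the observation in [13] that it changes causality. Adding data to existing messages has been used for classes of message sequence graphs [9, 16]. Li and Stutz [21] study synchronous realisability when no data may be added.

The closest work is [14], which builds on the gossip automaton of Mukund and Sohoni [23] and the zone decomposition of Genest and Muscholl [15]. Storing states and combining them by Lemma 2 comes from this line of research, in particular [11, 14]. Our contribution is the choice of which states to store.

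Smaller automata are known under additional assumptions: acyclic or tree-like architectures [18, 20], and fair specifications [6]. Implementations without dead ends are treated in [1]. The nondeterministic constructions of Baudru and Morin [4, 5] are polynomial in $N$, with a degree that depends on the architecture. Proposition 16 is in the spirit of the lower bounds for replicated counters in [8].

The order underlying layouts is a depth-first schedule, and the parent forest is its enabling tree. Both are familiar from parallel scheduling [2, 7]. Thinning adapts deterministic coin tossing [10], signature encodings [22] and recompression [17]. We know of no earlier use of these ideas for Zielonka's theorem.

## 7 Conclusion

Every finite-state protocol that admits an exact implementation by annotation admits one whose annotations are about the size of a vector of $n$ protocol states. The overhead is polylogarithmic in the number of processes and the length of the run.

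For strictly finite memory and unbounded runs, we have not determined the optimal exponent of $N$. For trackers it lies between $\Omega(n)$ and $O(n^{3/2})$. Because $f(n)$ comes from a logical definability argument, Theorem 14 improves on [14] only when $N$ is large relative to $n$. An explicit construction of its control component would be useful. The proofs here have not been mechanised.

## References

1. S. Akshay, I. Dinca, B. Genest, A. Ştefănescu. Implementing realistic asynchronous automata. FSTTCS 2013.
2. N. Arora, R. Blumofe, C. G. Plaxton. Thread scheduling for multiprogrammed multiprocessors. SPAA 1998.
3. S. Basu, T. Bultan. Automated choreography repair. FASE 2016.
4. N. Baudru. Compositional synthesis of asynchronous automata. *Theor. Comput. Sci.*, 2011.
5. N. Baudru, R. Morin. Unfolding synthesis of asynchronous automata. CSR 2006.
6. B. Bérard, B. Monmege, B. Srivathsan, A. Sur. Synthesising asynchronous automata from fair specifications. arXiv:2504.14623.
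7. G. Blelloch, P. Gibbons, Y. Matias. Provably efficient scheduling for languages with fine-grained parallelism. *J. ACM*, 1999.
8. S. Burckhardt, A. Gotsman, H. Yang, M. Zawirski. Replicated data types: specification, verification, optimality. POPL 2014.
9. M. Chmelík, V. Řehák. Controllable-choice message sequence graphs. arXiv:1209.4499.
10. R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Inf. Control*, 1986.
11. R. Cori, Y. Métivier, W. Zielonka. Asynchronous mappings and asynchronous cellular automata. *Inf. Comput.*, 1993.
12. L. Cruz-Filipe, F. Montesi. A core model for choreographic programming. *Theor. Comput. Sci.*, 2020.
13. L. Cruz-Filipe, F. Montesi. Now it compiles! Certified automatic repair of uncompilable protocols. arXiv, February 2023.
14. B. Genest, H. Gimbert, A. Muscholl, I. Walukiewicz. Optimal Zielonka-type construction of deterministic asynchronous automata. ICALP 2010.
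15. B. Genest, A. Muscholl. Constructing exponential-size deterministic Zielonka automata. ICALP 2006.
16. B. Genest, A. Muscholl, H. Seidl, M. Zeitoun. Infinite-state high-level MSCs: model-checking and realizability. *J. Comput. Syst. Sci.*, 2006.
17. A. Jeż. Recompression: a simple and powerful technique for word equations. *J. ACM*, 2016.
18. S. Krishna, A. Muscholl. A quadratic construction for Zielonka automata with acyclic communication structure. *Theor. Comput. Sci.*, 2013.
19. I. Lanese, F. Montesi, G. Zavattaro. Amending choreographies. WWV 2013.
20. M. Lehaut, A. Muscholl, N. Piterman. From trees to tree-like: distribution and synthesis for asynchronous automata. arXiv:2601.14078.
21. E. Li, F. Stutz. Global protocols under rendezvous synchrony: from realizability to type checking. arXiv:2602.09197.
22. K. Mehlhorn, R. Sundar, C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. *Algorithmica*, 1997.
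23. M. Mukund, M. Sohoni. Keeping track of the latest gossip in a distributed system. *Distrib. Comput.*, 1997.
24. A. Ştefănescu, J. Esparza, A. Muscholl. Synthesis of distributed algorithms using asynchronous automata. CONCUR 2003.
25. W. Zielonka. Notes on finite asynchronous automata. *RAIRO Theor. Inform. Appl.*, 1987.
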